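\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{typearea}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\OO{{\mathcal O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title[Topological and birational counterexamples]{Topological and birational counterexamples to the Complement Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit pairs of smooth irreducible hypersurfaces $H_1,H_2\subset\C^n$ with isomorphic complements such that $H_1$ and $H_2$ are not homotopy equivalent, for every $n\geq3$, and pairs such that they are not stably birational, for every $n\geq4$. Both ranges of dimensions are optimal.
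\end{abstract}

\maketitle

\section{Introduction}

Kraft's Complement Problem \cite{Kraft} asks whether an irreducible algebraic hypersurface $H\subset\C^n$ is determined up to isomorphism by the algebraic variety $\C^n\setminus H$. The answer is no. Poloni \cite{Poloni} found counterexamples for all $n\geq3$, including pairs in which only one hypersurface is singular. Blanc, Furter and Hemmig \cite{BFH} then settled the case $n=2$ and obtained, for all $n\geq2$, smooth counterexamples that are not biholomorphic. For the analogous problem in $\PP^n$, we refer to \cite{BPvS}.

In these affine counterexamples, the two hypersurfaces remain close to each other. They are always rational, and they are homeomorphic whenever both are smooth. This leaves the following weaker forms of the problem.
\begin{quote}
Let $H_1,H_2\subset\C^n$ be smooth irreducible hypersurfaces with isomorphic complements. Are they at least homeomorphic? Are they at least birational?
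\end{quote}

There are reasons to hope so. By the Gysin sequence, $H_1$ and $H_2$ have the same integral homology, and they also have the same class in the Grothendieck ring of varieties. The birational version is a case of a question of Gromov \cite{Gromov}, and its answer is positive for $n=3$ by a theorem of Lamy and Sebag \cite{LamySebag}. In this note, we decide both questions in every dimension.

\begin{thm}\label{main-thm}
There exist
\begin{enumerate}
\item for every $n\geq3$, smooth irreducible hypersurfaces $H_1,H_2\subset\C^n$ with $\C^n\setminus H_1\simeq\C^n\setminus H_2$ such that $H_1\simeq(\C^*)^2\times\C^{n-3}$, whereas the fundamental group of $H_2$ is not abelian;
\item for every $n\geq4$, smooth irreducible hypersurfaces $H_1,H_2\subset\C^n$ with $\C^n\setminus H_1\simeq\C^n\setminus H_2$ such that $H_1$ and $H_2$ are not stably birational.
\end{enumerate}
Both bounds are optimal: two irreducible hypersurfaces of $\C^n$ with isomorphic complements, smooth or not, are homeomorphic if $n\leq2$ and birational if $n\leq3$.
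\end{thm}

In (2), we mean that $H_1\times\PP^k$ and $H_2\times\PP^k$ are not birational for any $k\geq0$. The new content of the theorem is in (1) and (2), as the optimality follows directly from \cite{BFH} and \cite{LamySebag}.

The closest earlier results to (2) concern Cremona transformations. Hassett and Lai \cite{HassettLai} found a birational self-map of $\PP^4$ whose base locus and that of its inverse are birational to nonisomorphic K3 surfaces. Lin and Shinder \cite{LinShinder,LinShinder2} showed that, for every $n\geq4$, the divisors contracted by a birational self-map of $\PP^n$ need not match birationally those contracted by its inverse. Read in affine charts, however, such a map only identifies the complements of two hypersurfaces that are a priori reducible and singular. For instance, the preimage of the hyperplane at infinity has to be removed too. The difficulty in (2) is to exchange a single smooth divisor of $\C^n$ for another one while keeping all the others.

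Both kinds of examples come from one construction. We take an $n$-dimensional affine variety $X$ with two prime divisors through a common point, such that blowing up this point and deleting the strict transform of either divisor gives $\C^n$. For (1), we simply take $X=\C^3$. For (2), we exhibit a fourfold that can be written in two ways as $\{at=g(x,y,z)\}$, where the two surfaces $\{g=0\}$ are elliptic and not birational. It rests on the polynomial identity of Lemma~\ref{lem-identity}, which we derived from the birational map between a quadric threefold and $\PP^3$ whose centers are genus one curves of degree five. The idea of using this map, and families of such curves, to produce nonbirational varieties is due to Lin and Shinder \cite{LinShinder,LinShinder2}; see also \cite{ShinderZhang}. Our proofs do not depend on those papers.

\section{Preliminaries}

All varieties are complex, and $V(f)$ denotes the zero set of a polynomial $f$. We first record the two results that give the last assertion of Theorem~\ref{main-thm}.

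\begin{proposition}[{\cite[Theorem 1]{BFH}}]\label{prop-BFH}
Let $H_1,H_2\subset\C^2$ be irreducible curves. If an isomorphism $\C^2\setminus H_1\simeq\C^2\setminus H_2$ does not extend to an automorphism of $\C^2$, then $H_1$ and $H_2$ are isomorphic to complements in $\C$ of finite sets of the same cardinality.
\end{proposition}

\begin{proposition}[{\cite[Main Theorem]{LamySebag}}]\label{prop-LS}
If $U_1,U_2\subset\PP^3$ are isomorphic dense open subsets, then $\PP^3\setminus U_1$ and $\PP^3\setminus U_2$ are piecewise isomorphic. In particular, there is a bijection between their two-dimensional irreducible components under which corresponding components are birational.
\end{proposition}

The case $n=1$ being trivial, Proposition~\ref{prop-BFH} shows that irreducible hypersurfaces with isomorphic complements are homeomorphic and birational when $n\leq2$. For $n=3$, apply Proposition~\ref{prop-LS} to $U_i=\C^3\setminus H_i$. The components of $\PP^3\setminus U_i$ are the closure of $H_i$ and a plane, so $H_1$ and $H_2$ are birational.

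We now describe the construction.

\begin{definition}
Let $X$ be an affine variety of dimension $n\geq2$, let $E\subset X$ be an irreducible hypersurface and let $o\in E$. The triple $(X,E,o)$ is \emph{admissible} if $X$ has a closed embedding in $\C^{n+1}$, with coordinates $a,t,x_1,\ldots,x_{n-1}$, such that
\[X=V\big(at+g(a,x_1,\ldots,x_{n-1})\big)\quad\text{and}\quad E=X\cap V(a),\]
where $g$ is a polynomial with $\frac{\partial g}{\partial x_j}(o)\neq0$ for some $j$.
\end{definition}

In this case, $X$ and $E$ are smooth at $o$. Taking $g=x_1$, we see that $(\C^n,E,o)$ is admissible whenever $E$ is the image of a hyperplane under an automorphism of $\C^n$. We write $\widetilde X$ for the blow-up of $X$ at $o$ and $\widetilde E$ for the strict transform of $E$. The variety $\widetilde X\setminus\widetilde E$ is known as a Kaliman modification of $X$; see \cite{KalimanZaidenberg}.

\begin{lemma}\label{lem-chart}
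If $(X,E,o)$ is admissible, then $\widetilde X\setminus\widetilde E\simeq\C^n$.
\end{lemma}

\begin{proof}
Translating $t$ and the $x_j$ preserves the form of the equation, so we may assume that $o$ is the origin. The linear part of $g$ is not a multiple of $a$. After a linear change of coordinates that keeps $a$ and $t$, we may thus assume that it is $x_1$.

The hyperplane $V(a)$ is transversal to $X$ at $o$, so its strict transform in the blow-up of $\C^{n+1}$ meets $\widetilde X$ exactly along $\widetilde E$. Hence $\widetilde X\setminus\widetilde E$ is the part of $\widetilde X$ lying in the chart $t=a\tau$, $x_j=au_j$. Write
\[g(a,au_1,\ldots,au_{n-1})=au_1+a^2h(a,u_1,\ldots,u_{n-1}),\]
where $h$ is a polynomial, and replace the coordinate $\tau$ by $w=-\tau-h$. The equation of $\widetilde X$ in the chart becomes $u_1=aw$. It defines an affine space with coordinates $a,w,u_2,\ldots,u_{n-1}$.
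\end{proof}

\begin{lemma}\label{lem-complement}
Let $(X,E_1,o)$ and $(X,E_2,o)$ be admissible triples with $E_1\neq E_2$. Then
\[H_1=\widetilde E_1\setminus\widetilde E_2\subset\widetilde X\setminus\widetilde E_2\simeq\C^n\quad\text{and}\quad H_2=\widetilde E_2\setminus\widetilde E_1\subset\widetilde X\setminus\widetilde E_1\simeq\C^n\]
are irreducible hypersurfaces with isomorphic complements, and $H_i$ is birational to $E_i$. Moreover:
\begin{enumerate}
\item if all singular points of $E_1$ and $E_2$ lie in $E_1\cap E_2$, then $H_1$ and $H_2$ are smooth;
\item if $E_1$ and $E_2$ are tangent at $o$, then $H_1\simeq E_1\setminus E_2$ and $H_2\simeq E_2\setminus E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ambient varieties are affine spaces by Lemma~\ref{lem-chart}. Each $H_i$ is closed in its ambient space and is a dense open subset of $\widetilde E_i$. Both complements are equal to $\widetilde X\setminus(\widetilde E_1\cup\widetilde E_2)$. Since $\widetilde E_i$ is the blow-up of $E_i$ at a smooth point, it has the same singular points as $E_i$, and (1) follows. In case (2), $\widetilde E_1$ and $\widetilde E_2$ meet the exceptional divisor along the same hyperplane, so $H_1$ and $H_2$ do not meet the exceptional divisor.
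\end{proof}

To distinguish birational types, we will use Kodaira's theory, for which we refer to \cite[Chapters III and V]{BHPV}. Let $Z$ be a smooth projective surface with a relatively minimal elliptic fibration $Z\to\PP^1$, not necessarily having a section. Denote by $e$ the topological Euler characteristic.
\begin{itemize}
\item[(E1)] We have $12\chi(\OO_Z)=e(Z)$, and this is the sum of the Euler characteristics of the fibers. A fiber with $r$ irreducible components satisfies $0\leq e\leq r+1\leq b_2(Z)$.
\item[(E2)] A fiber containing a curve of geometric genus one is a multiple of a smooth elliptic curve.
\item[(E3)] If $m_1,\ldots,m_l$ are the multiplicities of the multiple fibers, then $K_Z$ is $\mathbb Q$-linearly equivalent to $\chi(\OO_Z)-2+\sum_j(1-1/m_j)$ times a fiber. If this number is positive, then $Z$ is a minimal surface of Kodaira dimension one, and its fibration is the one defined by the pluricanonical systems.
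\end{itemize}

\section{Explicit examples}

Taking the product of both hypersurfaces with an affine space preserves smoothness, fundamental groups, stable birational types and the existence of an isomorphism between the complements. It therefore suffices to prove part (1) of Theorem~\ref{main-thm} for $n=3$ and part (2) for $n=4$. This is done in Propositions~\ref{exple1} and~\ref{exple2}.

The first example uses two planes of $\C^3$ whose intersection curve is embedded differently in each of them, in the spirit of \cite{ShpilrainYu}.

\begin{proposition}\label{exple1}
Let $X=\C^3$, $o=(1,1,1)$,
\[E_1=V(x-2z^2+yz^3)\quad\text{and}\quad E_2=V(z-xy).\]
The surfaces $H_1,H_2\subset\C^3$ given by Lemma~\ref{lem-complement} are smooth, irreducible and have isomorphic complements. Moreover, $H_1\simeq(\C^*)^2$, whereas $\pi_1(H_2)$ is not abelian.
\end{proposition}

\begin{proof}
Both $E_1$ and $E_2$ are graphs of polynomial functions and contain $o$, so the two triples are admissible. The differentials of the two equations at $o$ are $\pm(dx+dy-dz)$. Thus Lemma~\ref{lem-complement}(2) applies.

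On $E_1\simeq\C^2_{y,z}$ we have $z-xy=z(1-yz)^2$, and on $E_2\simeq\C^2_{x,y}$ we have $x-2z^2+yz^3=x(1-xy^2)^2$. Hence
\[H_1\simeq\C^2\setminus V\big(z(1-yz)\big)\quad\text{and}\quad H_2\simeq\C^2\setminus V\big(x(1-xy^2)\big).\]
The functions $z$ and $1-yz$ identify $H_1$ with $(\C^*)^2$. On the other hand,
\[\C^*\times(\C\setminus\{\pm1\})\to H_2,\qquad(p,q)\mapsto(p^2,q/p)\]
is an unramified double covering. Therefore $\pi_1(H_2)$ contains a free group of rank two.
\end{proof}

\begin{remark}
In the charts of Lemma~\ref{lem-chart}, with coordinates $a,u,v$, the surface $H_2$ has the equation
\[a(1+av)(u+v+auv)^2=1+au,\]
and $H_1$ is the zero set of the polynomial $(x-2z^2+yz^3)/a$, where $x=1+au$, $y=1+av$ and $z=a+xy$.
\end{remark}

We turn to the birational question.

\begin{notation}
We set
\begin{align*}
G&=y^2-yz^3-x^3+x^2z^2,\\
F_1&=xy+yz^2-x^2z,\\
F_2&=xy-2x^2z+2xz^3-z^5,
\end{align*}
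and $S_i=V(G-2F_i^3)\subset\C^3$ for $i=1,2$.
\end{notation}

The surfaces $S_1$ and $S_2$ are related by the following identity.

\begin{lemma}\label{lem-identity}
Put $(x',y',z')=(x+tz,\;y+tz^2,\;z+t)$. Then
\[G(x',y',z')+tF_1(x',y',z')=G(x,y,z)+tF_2(x,y,z).\]
\end{lemma}

\begin{proof}
We have $G+tF_1=y\big(y-z^2(z-t)+tx\big)-x^2\big(x-z(z-t)\big)$. The left-hand side of the identity is therefore
\[(y+tz^2)\big(y-z^3+t(x-z^2)\big)-(x+tz)^2(x-z^2).\]
Here the coefficients of $1$, $t$ and $t^2$ are $G$, $F_2$ and $0$, respectively.
\end{proof}

Our next aim is to show that $S_1$ and $S_2$ are not stably birational. With respect to the weights $2,3,1$ on $x,y,z$, the polynomial $G$ is homogeneous of degree $6$, and $F_1,F_2$ are homogeneous of degree $5$. They define curves $C$, $R_1$ and $R_2$ in the weighted projective plane $\PP=\PP(2,3,1)$. The curve $C$ avoids the two singular points $[1:0:0]$ and $[0:1:0]$ of $\PP$. It is the elliptic curve
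\[y^2-y=x^3-x^2\]
with origin $O=[1:1:0]$, and its $j$-invariant is $-2^{12}/11$.

Neither $R_1$ nor $R_2$ contains $O$. In the chart $z=1$, they are the graphs
\[y=\frac{x^2}{x+1}\quad\text{and}\quad y=\frac{2x^2-2x+1}{x},\]
on which $G$ restricts to $-x^5/(x+1)^2$ and $(1-x)^5/x^2$, respectively. Thus $R_i$ meets $C$ only at the point $P_i$, where
\[P_1=(0,0)\quad\text{and}\quad P_2=(1,1).\]
At this point, $R_i$ is smooth and the intersection multiplicity is $5$. In particular,
\begin{equation}\label{eq-div}
\divi_C(F_i/z^5)=5P_i-5O.
\end{equation}

\begin{lemma}\label{lem-smooth}
The differential of $G-2F_i^3$ vanishes at no point of $S_i$ other than the origin.
\end{lemma}

\begin{proof}
At a point of $S_i$ where the differential vanishes, Euler's formula gives $6G-30F_i^3=0$. Since $G=2F_i^3$, we get $G=F_i=0$, and then $dG=0$. The smoothness of the affine curve $y^2-y=x^3-x^2$ forces $z=0$. Now $dG=2y\,dy-3x^2dx$, so $x=y=0$.
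\end{proof}

The next lemma recovers the point $P_i$, up to sign, from the function field of $S_i$. For a related use of multiple fibers in the study of derived equivalent surfaces, see \cite{Uehara}.

\begin{lemma}\label{lem-elliptic}
The surface $S_i$ is irreducible and birational to a minimal surface $Z_i$ of Kodaira dimension one. The elliptic fibration of $Z_i$ has exactly one multiple fiber. This fiber is $5C_i$, where $C_i$ is a smooth curve, and there is an isomorphism $C_i\simeq C$ under which the normal bundle of $C_i$ in $Z_i$ becomes $\OO_C(P_i-O)$.
\end{lemma}

\begin{proof}
We write $F,R,P,S$ for $F_i,R_i,P_i,S_i$.

\smallskip
\emph{Step 1: a Halphen pencil.} Consider the rational function
\[\mu=\frac{G^5}{32F^6}\]
on $\PP$. Its only point of indeterminacy is $P$. Choose analytic coordinates $u,v$ at $P$ in which $C=\{v=0\}$ and $R=\{v=u^5\}$. Then $\mu=\varepsilon v^5/(v-u^5)^6$ with $\varepsilon(P)\neq0$.

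Let $Y$ be obtained from $\PP$ by resolving the two singular points and by blowing up, six times in succession, the point lying over $P$ on the strict transform of $C$. The $j$-th exceptional curve $\Gamma_j$ is given by $u=0$ in the chart $v=u^jv_j$. For $j\leq5$, the function $\mu$ has a pole of order $j$ along $\Gamma_j$. In the last chart, we have
\begin{equation}\label{eq-mu}
\mu=\frac{\varepsilon v_6^5}{(uv_6-1)^6}.
\end{equation}
So the divisor of zeros of $\mu$ on $Y$ is $5\widetilde C$, where $\widetilde C\simeq C$ is the strict transform of $C$, and it is disjoint from the divisor of poles. Hence $\mu\colon Y\to\PP^1$ is a morphism.

By \eqref{eq-div}, the normal bundle of $\widetilde C$ is $\OO_C(6O-6P)\simeq\OO_C(O-P)$, which is nontrivial of degree $0$. The finite part of the Stein factorization of $\mu$ has degree $1$ or $5$, because $\mu^*(0)=5\widetilde C$. If it had degree $5$, then $\widetilde C$ would be a scheme-theoretic fiber and would have trivial normal bundle. Thus $\mu$ has connected fibers. By adjunction, $K_Y\cdot\widetilde C=0$, so $\mu$ is an elliptic fibration.

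This fibration has a local holomorphic section near every point of $\PP^1\setminus\{0\}$. Over $\C^*$, such sections are provided by $\Gamma_6$, in view of \eqref{eq-mu}. Over $\infty$, one exists because the fiber contains $\Gamma_1$ with multiplicity one.

Let $Y_0\to\PP^1$ be the relatively minimal model of $Y$. Since $Y_0$ is rational, (E1) gives $e(Y_0)=12$ and $b_2(Y_0)=10$. The fiber over $0$ has Euler characteristic $0$, and the fiber over $\infty$ has Euler characteristic at most $10$, again by (E1). Consequently, the Euler characteristics of the fibers over $\C^*$ add up to at least $2$.

\smallskip
\emph{Step 2: a base change.} The map $(x,y,z)\mapsto([x:y:z],F(x,y,z))$ is an isomorphism from $S\setminus V(F)$ onto
\[\{(p,s)\in(\PP\setminus(C\cup R))\times\C^*\mid \mu(p)=s^9\}.\]
Its inverse sends $([x:y:z],s)$ to $(\lambda^2x,\lambda^3y,\lambda z)$, where $\lambda=2s^2F/G$. Indeed, the relation $\mu=s^9$ gives $\lambda^5F=s$ and $\lambda^6G=2s^3$.

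Since $\ord_C(\mu)=5$ is prime to $9$, the polynomial $s^9-\mu$ is irreducible over $\C(Y)$, and the field extension that it defines is totally ramified along $C$. In particular, $S\setminus V(F)$ is irreducible. As $S\cap V(F)=V(F)\cap V(G)$ is a curve, $S$ is irreducible too.

Let $Z\to\PP^1$ be the relatively minimal smooth model of the pullback of $Y_0\to\PP^1$ by $s\mapsto s^9$. We have just seen that $Z$ is birational to $S$. Over $\C^*$, the base change is unramified of degree $9$, and $Z$ coincides with the pullback. By Step 1 and (E1), we get $12\chi(\OO_Z)\geq18$, that is, $\chi(\OO_Z)\geq2$. The local sections of Step 1 induce local sections of $Z$, so $Z$ has no multiple fiber over $\PP^1\setminus\{0\}$.

\smallskip
\emph{Step 3: the fiber over $0$.} By total ramification, $\C(Z)$ has a divisorial valuation $\nu$ that restricts to $9\ord_C$ on $\C(Y)$ and has residue field $\C(C)$. It satisfies $\nu(s)=5$. A divisorial valuation centered at a point of a smooth surface has a rational residue field. Hence $\nu$ is the order of vanishing along a curve $C'\subset Z$ that is birational to $C$. By (E2), the curve $C'$ is smooth and the fiber over $0$ is $5C'$. We identify $C'$ with $C$. Since $\chi(\OO_Z)-2+\frac45>0$, the surface $Z$ is minimal of Kodaira dimension one by (E3).

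It remains to find the normal bundle of $C'$. The function $h=F/z^5$ lies in $\C(Y)$ and satisfies $\nu(h)=0$. In $\C(S)=\C(Z)$, we have $s=hz^5$. Therefore $\nu(z)=1$, and we can write $\divi_Z(z)=C'+D$, where $C'$ is not a component of $D$. Near $C'$, we have $\divi_Z(s)=5C'$, and thus $\divi_Z(h)=-5D$. Restricting to $C'$ and using \eqref{eq-div}, we obtain $D|_{C'}=O-P$. Finally,
\[\OO_Z(C')|_{C'}\simeq\OO_Z(-D)|_{C'}\simeq\OO_C(P-O).\qedhere\]
\end{proof}

\begin{lemma}\label{lem-nonbirational}
The surfaces $S_1$ and $S_2$ are not stably birational.
\end{lemma}

\begin{proof}
Suppose that there is a birational map $Z_1\times\PP^k\dashrightarrow Z_2\times\PP^k$. Having Kodaira dimension one, $Z_1$ and $Z_2$ are not covered by rational curves. Hence this map and its inverse send general fibers of the first projection into fibers, and they induce a birational map $Z_1\dashrightarrow Z_2$. A birational map between minimal surfaces of nonnegative Kodaira dimension is an isomorphism. By (E3), this isomorphism respects the elliptic fibrations, so it maps $C_1$ onto $C_2$.

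Comparing normal bundles, we obtain an automorphism $\psi$ of the curve $C$ such that $\psi^*\OO_C(P_2-O)\simeq\OO_C(P_1-O)$. Since $j(C)\neq0,1728$, every automorphism of $C$ acts on $\Pic^0(C)$ by $\pm1$. Thus $P_2=\pm P_1$ in the group $(C,O)$. This is false, because $P_1=(0,0)$, $-P_1=(0,1)$ and $P_2=(1,1)$.
\end{proof}

We can now give the second example. We keep the notation $x',y',z'$ of Lemma~\ref{lem-identity}.

\begin{proposition}\label{exple2}
In $\C^5$, with coordinates $x,y,z,s,t$, let $X$ be the hypersurface
\[G(x,y,z)+tF_2(x,y,z)=ts+2s^3.\]
Let $o=(-1,-1,0,1,0)$ and $E_i=X\cap V(a_i)$, where
\[a_1=F_1(x',y',z')-s\quad\text{and}\quad a_2=F_2(x,y,z)-s.\]
The hypersurfaces $H_1,H_2\subset\C^4$ given by Lemma~\ref{lem-complement} are smooth, irreducible and have isomorphic complements, but they are not stably birational.
\end{proposition}

\begin{proof}
Both $(a_2,t,x,y,z)$ and $(a_1,t,x',y',z')$ are coordinate systems on $\C^5$. In the first one, the equation of $X$ reads
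\[a_2t+G(x,y,z)-2\big(F_2(x,y,z)-a_2\big)^3=0.\]
By Lemma~\ref{lem-identity}, in the second one it reads
\[a_1t+G(x',y',z')-2\big(F_1(x',y',z')-a_1\big)^3=0.\]
It follows that $E_i\simeq S_i\times\C$, where $t$ is the coordinate on the second factor. By Lemmas~\ref{lem-elliptic} and~\ref{lem-nonbirational}, $E_1$ and $E_2$ are irreducible and not stably birational. In particular, they are distinct.

At the point $o$, we have $(x',y',z')=(x,y,z)=(-1,-1,0)$, so that $G=2$ and $F_1=F_2=s=1$. Hence $o\in E_1\cap E_2$, and Lemma~\ref{lem-smooth} shows that both triples $(X,E_i,o)$ are admissible. By Lemma~\ref{lem-complement}, $H_1$ and $H_2$ are irreducible hypersurfaces of $\C^4$ with isomorphic complements. They are not stably birational, since $H_i$ is birational to $E_i$.

For smoothness, we use Lemma~\ref{lem-complement}(1). By Lemma~\ref{lem-smooth}, the singular points of $E_2$ satisfy $x=y=z=s=0$. At such a point,
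\[a_1=F_1(0,0,t)=0.\]
Likewise, the singular points of $E_1$ satisfy $x'=y'=z'=s=0$. At such a point, $(x,y,z)=(t^2,-t^3,-t)$ and
\[a_2=F_2(t^2,-t^3,-t)=-t^5+2t^5-2t^5+t^5=0.\]
So all singular points of $E_1$ and $E_2$ lie in $E_1\cap E_2$, as required.
\end{proof}

This completes the proof of Theorem~\ref{main-thm}.

\begin{remark}
The proof of Lemma~\ref{lem-chart} gives equations with rational coefficients for the hypersurfaces of Proposition~\ref{exple2}. Let $a,u,v,w$ be coordinates on $\C^4$. For $i=1,2$, define the polynomials
\begin{gather*}
\xi=au-1,\qquad\eta=av-1,\qquad\zeta=a^2w-\frac{a(3u+4v+6)}{6i},\\
s=F_i(\xi,\eta,\zeta)-a,\qquad t=\frac{2s^3-G(\xi,\eta,\zeta)}{a}.
\end{gather*}
Taking $i=2$ and $(x,y,z)=(\xi,\eta,\zeta)$, we get $H_1=V(a_1/a)$. Taking $i=1$ and $(x',y',z')=(\xi,\eta,\zeta)$, we get $H_2=V(a_2/a)$.
\end{remark}

\end{document}
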